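\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[utf8]{inputenc}
\renewcommand{\labelenumi}{\alph{enumi})}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\rad}{\mathrm{rad}\,}

\begin{document}
\title{On self-extensions of simple modules over mild algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the extension conjecture for all representation-finite algebras over perfect fields: if $S$ is simple with $\Ext^1(S,S)\neq 0$, then no two consecutive groups $\Ext^i(S,S)$ vanish. Over an algebraically closed field it is enough that the full subcategories with at most five points are mild, and then none of the groups vanishes unless the loop lies in a penny-farthing.
\end{abstract}

\section*{Introduction}

The extension conjecture predicts that a simple module $S$ with $\Ext^1(S,S)\neq 0$ has $\Ext^i(S,S)\neq 0$ for infinitely many $i$. Liu and Morin \cite{LM} posed it as the `extreme no loop conjecture', and Igusa, Liu and Paquette \cite{ILP} restated it after proving the strong no loop conjecture over algebraically closed fields. Their theorem, obtained shortly before for mild algebras by Skorodumov \cite{Sk}, says that the minimal projective resolution of $S$ is infinite. It does not say that the projective cover of $S$ keeps coming back.

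The conjecture is known for monomial algebras \cite{GSZ}, for special biserial algebras \cite{LM}, for the representation-finite and tame blocks of group algebras \cite{BEKM} and for Koszul algebras with noetherian dual \cite{BHLL}. A proof for all elementary algebras was announced in \cite{Han}, but later articles such as \cite{BEKM} list the conjecture as open, and we do not use that preprint. As far as we know, the representation-finite case has remained undecided, even over the complex numbers.

In this article we settle that case over every perfect field. The idea comes from Bongartz's study of mild contours \cite{mild}: cleaving diagrams on a few points of one proper quotient determine the surroundings of a contour. We apply it to the contour that arises when a power of a loop factors through another point. It turns out that the loop then permutes certain direct summands cyclically. This forces a trace to vanish, whereas the same trace is non-zero on each syzygy of the first order deformation of $S$. Bongartz's distinction between deep and non-deep contours is visible in the answer: the groups $\Ext^i(S,S)$ can have gaps only in the non-deep case. Finally, a covering argument leads from algebraically closed to perfect fields. There the result includes the strong no loop conjecture for representation-finite algebras, without the commutativity assumption needed in \cite{ILP}.

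\section{Reminder on ray categories and statement of the results}

The ground field $k$ is algebraically closed except in theorem \ref{finite} and its proof. We view a basic finite dimensional algebra $A$ as a category with $A(x,y)=e_yAe_x$, and we consider left modules of finite dimension. The following facts go back to \cite{BGRS} and they are explained in \cite[chapter 13]{GR} and \cite[sections 2 and 3]{survey}.

The algebra $A$ is distributive if each $A(x,y)$ is a uniserial bimodule. Then $A(x,x)\simeq k[T]/(T^n)$ for some $n$. The ray $\vec\mu$ of $\mu\in A(x,y)$ is its orbit under the units of $A(x,x)$ and $A(y,y)$. The non-zero rays correspond to the one-dimensional layers of the bimodule, so that morphisms with pairwise different non-zero rays are linearly independent. For $\mu:x\to y$ and $\nu:y\to z$ one sets
$$\vec\nu\vec\mu=0\ \mbox{ if }\ \nu\mu\in\nu\,\rad A(y,y)\,\mu,\qquad \vec\nu\vec\mu=\overrightarrow{\nu\mu}\ \mbox{ otherwise}.$$
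This defines the ray category $\vec A$. It has the same quiver as $A$, its formation commutes with the passage to full subcategories, and it obeys the cancellation law: $\lambda\mu\kappa=\lambda\nu\kappa\neq0$ implies $\mu=\nu$. The representation type of a ray category is that of its linearization.

We call $A$ mild if it is distributive and all its proper quotients are representation-finite. Representation-finite algebras are mild. So is each full subcategory $fAf$ of a mild algebra, because $fAf/I$ is a full subcategory of $A/AIA$ for any ideal $I$ of $fAf$. A distributive algebra is mild resp. representation-finite iff its ray category is so \cite[theorem 4]{survey}.

Only one cleaving diagram in a ray category $P$ is needed here. Let $\sigma_1,\tau_1$ be non-zero morphisms with a common domain, let $\sigma_2,\tau_2$ be another such pair, and assume that $\tau_1,\sigma_2$ as well as $\tau_2,\sigma_1$ have a common codomain. The four morphisms form a crown $\tilde A(\sigma_1,\tau_1,\sigma_2,\tau_2)$ if in none of these four pairs one member factors through the other at their common end. A ray category containing a crown is representation-infinite.

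Interlacing is the equivalence relation on paths generated by the replacement of a proper subpath by another path with the same non-zero ray. A contour consists of two non-interlaced paths from $x$ to $y$ with the same non-zero ray. It is deep if this ray is annihilated by the non-invertible endomorphisms of $x$ and of $y$. We use two results from \cite{mild}, the first of which refines a theorem of \cite{BGRS}.

\begin{itemize}
\item[(S1)] (\cite[theorem 1]{mild}) A non-deep contour in a mild ray category is a dumb-bell, a diamond or a penny-farthing. In the first two cases $x\neq y$. A penny-farthing is a contour $\{\rho^2,\alpha_r\ldots\alpha_1\}$, where $\rho$ is a loop, the cycle $\alpha_r\ldots\alpha_1$ runs through $r\geq2$ different points, and $\alpha_1\alpha_r=0$. The full subcategory on these points has no other arrows. It is representation-finite and it is also called a penny-farthing.
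\item[(S2)] (\cite[theorem 3]{mild}) In a minimal representation-infinite ray category every contour is deep.
\end{itemize}

Here is the main result.

\begin{theorem}\label{finite}
Let $A$ be a representation-finite algebra over a perfect field and let $S$ be a simple module with $\Ext^1_A(S,S)\neq0$. Then for each $i\geq0$ at least one of $\Ext^i_A(S,S)$ and $\Ext^{i+1}_A(S,S)$ is not zero. In particular, the extension conjecture holds for $A$.
\end{theorem}

It is deduced from a local statement which applies to many wild algebras as well. We call a point $x$ of $A$ mild if all full subcategories containing $x$ and at most four other points are mild. Each point of a mild algebra is mild.

\begin{theorem}\label{local}
Let $x$ be a mild point with a loop $\rho$ and let $S$ be the simple module at $x$.
\begin{enumerate}
\item No two consecutive groups $\Ext^i_A(S,S)$, $i\geq 0$, are zero.
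\item If one of these groups is zero, then there is a point $b$ such that the ray category of the full subcategory on $x$ and $b$ is a penny-farthing with loop $\vec\rho$.
\end{enumerate}
\end{theorem}

An example in section \ref{PF} shows that gaps do occur for penny-farthings. So part a) cannot be improved, and the exception in part b) is necessary.

\begin{theorem}\label{minimal}
If $A$ is minimal representation-infinite and $S$ is simple with $\Ext^1_A(S,S)\neq 0$, then $\Ext^i_A(S,S)\neq0$ for all $i\geq 0$.
\end{theorem}

We fix some notations. In sections 1 to 3 the letter $\rho$ stands for an element of $e_x(\rad A)e_x$ outside of $\mathrm{rad}^2A$, and $S$ is the simple module at $x$. We set
$$e=1-e_x,\qquad J=e_xAeA,\qquad N=Je=e_xAe.$$
Thus the right ideal $J$ is spanned by the morphisms with codomain $x$ that factor through another point. Any linear form on $e_x(\rad A/\mathrm{rad}^2A)e_x$ taking the value $1$ on $\rho$ gives an algebra homomorphism
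$$\chi:A\longrightarrow R=k[\epsilon]/(\epsilon^2)\quad\mbox{with}\quad\chi(e_x)=1,\ \chi(\rho)=\epsilon.$$

The plan is to decompose $J$, or at least $N$, into summands that are permuted cyclically by $\rho$. Section 2 explains why this suffices and section 3 produces the summands. We first dispose of an easy situation, which is essentially contained in \cite{GSZ}.

\begin{lemma}\label{retract}
Let $n\geq2$ and $\rho^n=0$. If some homomorphism $A\to k[T]/(T^n)$ maps $e_x$ to $1$ and $\rho$ to $T$, then $\Ext^i_A(S,S)\neq0$ for all $i$. In particular this holds for $\rho^2=0$.
\end{lemma}

Proof: Put $D=k[T]/(T^n)$. Restriction along the homomorphism is an exact functor from $D$-modules to $A$-modules. The functor $Y\mapsto e_xY$, with $T$ acting as $\rho$, is exact and goes back. The composition is the identity. Therefore $\Ext^i_D(k,k)\neq0$ embeds into $\Ext_A^i(S,S)$. For $\rho^2=0$ take $\chi$.

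\section{The trace of a loop}

Traces have been the tool for the no loop conjectures since the work of Lenzing \cite{Le}, and \cite{ILP,Sk} both rely on them. In those articles a nilpotent endomorphism is lifted to projective resolutions of the terms of a filtration, and one has to know that these resolutions are bounded in a suitable sense. We deform the resolution of $S$ instead, and we take ordinary traces over $R$. A related pairing of a nilpotent element with a first order deformation occurs in Efimov's article \cite{Ef}. In this section $A$ is arbitrary.

\begin{proposition}\label{trace}
Let $m\geq2$, and read all indices $j$ modulo $m$.
\begin{enumerate}
\item Suppose $J=J_0\oplus\ldots\oplus J_{m-1}$ with right ideals $J_j$ such that $\rho J_j\subseteq J_{j+1}$. Then $\Ext^i_A(S,S)\neq0$ for all $i$.
\item Suppose $N=N_0\oplus\ldots\oplus N_{m-1}$ with right $eAe$-modules $N_j$ such that $\rho N_j\subseteq N_{j+1}$. Then no two consecutive groups $\Ext^i_A(S,S)$ are zero.
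\end{enumerate}
\end{proposition}

Proof: Set $A_R=A\otimes_kR$. By means of $\chi$ we regard $Y_0=R$ as an $A_R$-module. It is free over $R$ and $Y_0/\epsilon Y_0=S$. Its minimal projective resolution over $A_R$ consists of exact sequences
$$0\longrightarrow Y_{i+1}\longrightarrow Q_i\otimes_kR\longrightarrow Y_i\longrightarrow0$$
with projective $A$-modules $Q_i$. By induction all $Y_i$ are free over $R$ and all these sequences split over $R$. So they stay exact modulo $\epsilon$, and the reduction of $Y_{i+1}$ lies in the radical of $Q_i$. Hence the $Q_i$ form a minimal projective resolution of $S$. It follows that $\Ext^i_A(S,S)=0$ holds iff $Q_i$ is a summand of a power of $Ae$.

For an $A_R$-module $Y$ that is free over $R$ let $t(Y)\in R$ be the trace of $\rho$ on the free $R$-module $e_xY$. This function is additive on our sequences. It vanishes on $Q_i\otimes R$, where $\rho$ acts by a nilpotent matrix with entries in $k$. From $t(Y_0)=\epsilon$ we get
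$$t(Y_i)=(-1)^i\epsilon\neq0\quad\mbox{for all }i\geq0.$$
Consequently no $e_xY_i$ is a direct sum of $R$-modules $V_0,\ldots,V_{m-1}$ with $\rho V_j\subseteq V_{j+1}$. Indeed, the $V_j$ would be free, and the matrix of $\rho$ would have only zeros in its diagonal blocks.

a) Assume $\Ext^i_A(S,S)=0$. Then $i\geq1$ and $Y_i$ is generated by $eY_i$. Thus $e_xY_i=JY_i$ is the sum of the $R$-modules $V_j=J_jY_i$. Now $Y_i$ lies in $Q_{i-1}\otimes R$, whence in a free module $A_R^s$. Since $J_j$ is a right ideal, $V_j$ lies in $(J_j\otimes R)^s$. So the sum of the $V_j$ is direct, which is impossible.

b) Assume that the groups in degrees $i$ and $i+1$ are zero. The multiplication map $N\otimes_{eAe}eY\to e_xY$ is bijective for $Y=Ae\otimes R$, and therefore for $Q_i\otimes R$ and $Q_{i+1}\otimes R$. Both sides are right exact in $Y$, so it is bijective for $Y_i$. Then the modules $V_j=N_j\otimes_{eAe}eY_i$ give a forbidden decomposition of $e_xY_i$.

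\section{The proof of theorem \ref{local}}

\subsection{The subdivision into three cases}

Let $x$ be a mild point. The algebra $D=A(x,x)$ is uniserial, so there is only one loop in $x$ and $D=k[\rho]/(\rho^n)$ for some $n$. The ideal $Je_x$ of $D$ lies in $\mathrm{rad}^2A$. Hence
$$Je_x=\rho^mD\quad\mbox{with}\quad 2\leq m\leq n.$$
We distinguish the cases
$$\mbox{(R): } n=m,\qquad\mbox{(D): } n=m+1,\qquad\mbox{(PF): } n\geq m+2.$$
In case (R) we have $A/AeA=D$, and all $\Ext^i_A(S,S)$ are non-zero by lemma \ref{retract}. From now on we assume $m<n$. Then $\rho^2\neq0$, and besides the loop at least one arrow ends and at least one arrow starts in $x$.

\begin{lemma}\label{arrows}
Exactly two arrows end in $x$ or exactly two arrows start in $x$.
\end{lemma}

Proof: Otherwise we find arrows $z_1\to x$, $z_2\to x$, $x\to y_1$ and $x\to y_2$ different from the loop. Let $A'$ be the full subcategory on $x,y_1,y_2,z_1,z_2$. It is mild, and all five arrows remain arrows in $A'$. A distributive algebra has no parallel arrows, whence $z_1\neq z_2$ and $y_1\neq y_2$. So the five arrows form a graph of type $\tilde D_5$ in the separated quiver, and $A'/\mathrm{rad}^2A'$ is representation-infinite. This quotient is proper because of $\rho^2\neq0$, a contradiction.

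\medskip

The assumptions and assertions of theorem \ref{local} are self-dual. So we may suppose that $\rho$ and $\beta:b\to x$ represent the only arrows ending in $x$. Then $e_x\rad A=\rho A+\beta A$, and by iteration
\begin{equation}\label{sum}
J=\sum_{j\geq0}J_j,\qquad\mbox{where }J_j=\rho^j\beta A .
\end{equation}
We will compare the $J_j$ at one point $u$ at a time. Let $P^u$ be the ray category of the full subcategory on $x$, $b$ and $u$, where $u=x$ and $u=b$ are allowed. It is mild, and $\vec\rho$ and $\vec\beta$ are still its only arrows ending in $x$. Inside $P^u$ we write simply $\rho$ and $\beta$ for these rays. By the choice of $m$, no power $\rho^j$ with $j<m$ factors in $P^u$ through a point different from $x$.

The next lemma lets us work in $P^u$ although $A$ need not be standard.

\begin{lemma}\label{basis}
The space $J_je_u$ has a basis whose rays are the non-zero products $\rho^j\beta\nu$ with $\nu\in P^u(u,b)$, each of them occurring once.
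\end{lemma}

Proof: Put $\phi=\rho^j\beta\in A(b,x)$. If $\vec\rho^{\,j}\vec\beta=0$, then $\phi$ lies in $\rho^j(\rad D)\beta=(\rad D)\phi$. So $\phi=0$ and the claim is trivial. Otherwise $\vec\phi=\vec\rho^{\,j}\vec\beta$. Choose representatives $\nu_1,\ldots,\nu_l$ of the non-zero rays in $A(u,b)$ such that $\nu_s,\ldots,\nu_l$ span a subbimodule for each $s$. For $\vec\phi\vec\nu_s=0$ we have $\phi\nu_s\in\phi\,\rad A(b,b)\,\nu_s$, so that $\phi\nu_s$ is a linear combination of the $\phi\nu_t$ with $t>s$. By descending induction, $J_je_u=\phi A(u,b)$ is spanned by those $\phi\nu_s$ with $\vec\phi\vec\nu_s\neq0$. Their rays are pairwise different by cancellation, and so they are linearly independent.

\begin{lemma}\label{cyclic}
There is a ray $\omega:x\to b$ with $\rho^m=\beta\omega$. In $A$ we have $J=J_0+\ldots+J_{m-1}$, $\rho J_j=J_{j+1}$ and $J_m\subseteq J_0$.
\end{lemma}

Proof: The spaces $J_je_x$ add up to $\rho^mD$, so one of them is not contained in $\rho^{m+1}D$. By lemma \ref{basis} we get $\rho^m=\rho^j\beta\omega$ in $P^x$ for some $j$ and $\omega$. Cancellation shows that $\rho^{m-j}=\beta\omega$ factors through $b$, whence $j=0$. Back in $A$, the element $\rho^m$ differs from an element of $\beta A$ by a unit of the commutative ring $D$. So it lies in the right ideal $\beta A$. This gives $J_{j+m}\subseteq J_j$ for all $j$, and the rest follows from (\ref{sum}).

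\subsection{Common multiples of the two arrows}

The following proposition is the heart of the proof. A special case of the crown in figure 3.1 was used by Skorodumov \cite[section 3.1]{Sk} to show $J_0\cap J_1=0$, in our notation, for standard algebras without penny-farthings.

\begin{proposition}\label{lcm}
Let $\nu:u\to b$ and $\mu:u\to x$ be morphisms in $P^u$ with $\beta\nu=\rho\mu\neq0$. Then $\rho\mu=\rho^m\xi$ for some $\xi:u\to x$.
\end{proposition}

\begin{center}
\begin{tikzpicture}[>=stealth]
\node (u) at (0,1.8) {$u$};
\node (x1) at (3.5,1.8) {$x$};
\node (x2) at (0,0) {$x$};
\node (b) at (3.5,0) {$b$};
\draw[->] (u) -- node[left] {$\mu$} (x2);
\draw[->] (u) -- node[pos=0.2,above] {$\nu$} (b);
\draw[->] (x1) -- node[right] {$\omega$} (b);
\draw[->] (x1) -- node[pos=0.25,above] {$\rho^{m-1}$} (x2);
\node at (1.75,-0.7) {figure 3.1};
\end{tikzpicture}
\end{center}

Proof: Suppose that $\mu$ is not of the form $\rho^{m-1}\xi$. We claim that $\tilde A(\mu,\nu,\omega,\rho^{m-1})$ is a crown. There are eight factorizations to exclude.

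From $\mu=\xi\nu$ we get $\beta\nu=\rho\xi\nu\neq0$ and so $\beta=\rho\xi$. From $\nu=\xi\mu$ we get $\rho=\beta\xi$ in the same way. Both equations are impossible, because $\rho$ and $\beta$ are different arrows. The same argument applies to the relation $\beta\omega=\rho\rho^{m-1}$, and it excludes $\rho^{m-1}=\xi\omega$ and $\omega=\xi\rho^{m-1}$.

The equation $\mu=\rho^{m-1}\xi$ is excluded by assumption. It would follow from $\nu=\omega\xi$, since then $\rho\mu=\beta\omega\xi=\rho^m\xi$.

Next assume $\rho^{m-1}=\mu\xi$. As $\rho^{m-1}$ factors through no other point, we have $u=x$ and $\mu=\rho^j$ with $j\leq m-1$. But $\rho^{j+1}=\beta\nu$ factors through $b$, whence $j+1\geq m$. Thus $\mu=\rho^{m-1}$, against our assumption. Finally $\omega=\nu\xi$ gives $\rho^m=\beta\nu\xi=\rho\mu\xi$, and we are back at $\rho^{m-1}=\mu\xi$. The claim is proved.

Now choose a non-zero morphism $\tau$ in $P^u$ which is annihilated on both sides by all arrows, for instance a maximal non-zero multiple of $\rho^m$. Each of the four morphisms in the crown has a non-zero product with $\rho$ or with $\beta$, so that none of them equals $\tau$. Therefore the crown survives in the proper quotient $P^u/\tau$. This contradicts the mildness of $P^u$.

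\begin{proposition}\label{direct}
Let $u$ be a point with $\rho^{m+1}\xi=0$ for all $\xi\in P^u(u,x)$. Then the sum $J_0e_u+\ldots+J_{m-1}e_u$ is direct.
\end{proposition}

Proof: By lemma \ref{basis} it suffices to rule out an equation
$$\rho^i\beta\nu=\rho^j\beta\nu'\neq0\quad\mbox{with}\quad0\leq i<j<m$$
in $P^u$. Cancellation gives $\beta\nu=\rho^{j-i}\beta\nu'$. By proposition \ref{lcm} this morphism has the form $\rho^m\xi$. Cancelling again we obtain $\beta\nu'=\rho^{m-j+i}\xi$ with a positive exponent. So proposition \ref{lcm} applies a second time and yields $\beta\nu'=\rho^m\xi'$. Thus $0\neq\rho^j\beta\nu'=\rho^{m+j}\xi'$ with $j\geq1$, contrary to the assumption.

\subsection{Deep contours}

In case (D) we have $\rho^{m+1}=0$. So proposition \ref{direct} applies to all points $u$, including $x$. Together with lemma \ref{cyclic} this shows $J=J_0\oplus\ldots\oplus J_{m-1}$, and $\rho$ permutes the summands cyclically. By part a) of proposition \ref{trace} all groups $\Ext^i_A(S,S)$ are non-zero.

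\subsection{Penny-farthings}\label{PF}

In case (PF) we look at the mild ray category $P^x$ with the two points $x$ and $b$. Let $w$ be a path ending with $\beta$ whose ray is $\beta\omega=\rho^m$. For $j<m$ the only path with ray $\rho^j$ is $\rho^j$ itself. So the path $\rho^m$ is interlaced with no other path, and $\{\rho^m,w\}$ is a contour from $x$ to $x$. It is not deep because of $\rho^{m+1}\neq0$. By (S1) it is a penny-farthing. This proves part b) of theorem \ref{local}.

Moreover (S1) gives $m=2$ and $w=\beta\alpha$ for an arrow $\alpha:x\to b$ of $P^x$ with $\alpha\beta=0$. Hence the ray $\rho^2\beta=\beta\alpha\beta$ is zero. For $u\neq x$ each non-zero $\xi\in P^u(u,x)$ is a product of arrows, and so it has the form $\rho^l\beta\xi'$. We conclude $\rho^3\xi=0$. Thus proposition \ref{direct} applies to all $u\neq x$, which means $N=J_0e\oplus J_1e$. By lemma \ref{cyclic} the loop maps each summand into the other one, and part b) of proposition \ref{trace} applies. Theorem \ref{local} is proved.

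\medskip

Here is an example with gaps. Let $A$ be given by a loop $\rho$ in $x$, arrows $\alpha:x\to b$ and $\beta:b\to x$, and the relations
$$\rho^2=\beta\alpha,\qquad\alpha\beta=0=\alpha\rho\beta.$$
This is the linearization of a penny-farthing, whence representation-finite. The projective $Ae_x$ has the basis $e_x,\rho,\alpha,\rho^2,\alpha\rho,\rho^3$ and $Ae_b$ has the basis $e_b,\beta,\rho\beta$. The first syzygy $A\rho+A\alpha$ of $S$ has the projective cover $Ae_x\oplus Ae_b$. The kernel has dimension $4$ and it contains $y=(\rho,-\beta)$. Now $y,\rho y,\alpha y,\rho^2y$ are linearly independent and $\alpha\rho y=0$. Therefore
$$\Omega^2S\simeq Ae_x/A\alpha\rho,\qquad\Omega^3S\simeq A\alpha\rho\simeq Ae_b/A\rho\beta,\qquad\Omega^4S\simeq A\rho\beta\simeq S.$$
So $\Ext^i_A(S,S)$ vanishes exactly for $i\equiv3$ modulo $4$.

\section{Minimal representation-infinite algebras and perfect fields}

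\subsection{The proof of theorem \ref{minimal}}

Let $\rho$ be a loop at the point $x$ belonging to $S$. If $A$ is distributive, it is mild and $\vec A$ is minimal representation-infinite. Suppose that some $\Ext^i_A(S,S)$ is zero. By theorem \ref{local} the ray $\rho^2$ factors through another point and $\rho^3\neq0$. So $\rho^2$ is also the ray of a path $w$ through that point. Since $\rho$ is an arrow, $\rho^2$ is interlaced with no other path. Then $\{\rho^2,w\}$ is a non-deep contour in $\vec A$, which contradicts (S2).

If $A$ is not distributive we use the classification in \cite[theorem 1]{minimal}. It says that $A$ belongs to one of five families given by quivers and relations, or that it arises from such an algebra by glueing a source and a sink to a point at which all compositions of two arrows vanish. In the five families each oriented cycle without repeated points is subject to the relation that its first arrow annihilates its last. So each loop has square zero, and this also holds for a loop created by glueing. Lemma \ref{retract} finishes the proof.

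\subsection{The proof of theorem \ref{finite}}

Over a perfect field, a self-extension of $S$ need not produce a loop after extension of scalars. It may only give an arrow between two conjugate simple modules. We turn such an arrow into a loop by passing to a cover and then to another quotient of that cover.

We recall what is needed about coverings over an algebraically closed field.

\begin{itemize}
\item[(C1)] (\cite[sections 1 to 3]{BG}) Let $\Lambda$ be connected, basic and representation-finite with Auslander-Reiten quiver $\Gamma$. The projective vertices in the mesh category of the universal cover $\tilde\Gamma$ define a connected locally representation-finite category $B$ whose quiver has no oriented cycle. There is a covering functor $F:B\to\Lambda$ given on the points by the projection $\tilde\Gamma\to\Gamma$.
\item[(C2)] (\cite[3.2]{BG}) The push-down along a covering functor $F$ between locally bounded categories is exact, it preserves dimensions, and it maps the indecomposable projective at $p$ to that at $Fp$.
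\item[(C3)] (\cite[3.6]{Ga}) If a torsion-free group $G$ of automorphisms acts freely on the points of a locally representation-finite category $B$, then $B/G$ is locally representation-finite and $B\to B/G$ is a covering functor. Note that $G$ acts freely on the isomorphism classes of indecomposables, because these have finite support.
\end{itemize}

By (C2) the push-down preserves simples and the radicals of projectives, and hence minimal projective resolutions. So for each covering functor $F$ we have
\begin{equation}\label{cover}
\dim\Ext^i(S_{Fp},S_q)=\sum_{Fq'=q}\dim\Ext^i(S_p,S_{q'}).
\end{equation}

Now let $A$ and $S$ be as in theorem \ref{finite}, and let $\bar k$ be an algebraic closure of the perfect field $k$. The algebra $\bar A=A\otimes_k\bar k$ is representation-finite because $\bar k/k$ is separable \cite[theorem 3.3]{JL}. The module $\bar S=S\otimes_k\bar k$ is semisimple, the isomorphism classes of its simple summands form one orbit under the Galois group, and
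$$\Ext^i_{\bar A}(\bar S,\bar S)=\Ext^i_A(S,S)\otimes_k\bar k.$$
So there are a simple summand $T$ of $\bar S$ and an element $\sigma$ of the Galois group with $\Ext^1_{\bar A}(T,{}^\sigma T)\neq0$. Let $\Lambda$ be the basic algebra of the block containing $T$ and ${}^\sigma T$, and let $x$ be its point belonging to $T$. Twisting with $\sigma$ is an auto-equivalence of the module category that preserves this block. It induces an automorphism $\sigma$ of the translation quiver $\Gamma$ and a permutation of the points of $\Lambda$. The quiver of $\Lambda$ contains an arrow $x\to\sigma x$.

Take $F:B\to\Lambda$ from (C1) and choose $p$ with $Fp=x$. By (\ref{cover}) there is an arrow $p\to q$ in the quiver of $B$ with $Fq=\sigma x$. Since $\tilde\Gamma$ is the universal cover, $\sigma$ lifts to an automorphism $g$ of $\tilde\Gamma$ with $gp=q$. An automorphism of a translation quiver permutes the meshes, so $g$ acts $\bar k$-linearly on the mesh category and on $B$. For all integers $l$ we have $Fg^lp=\sigma^lx$.

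The points $g^lp$ are joined by arrows $g^lp\to g^{l+1}p$. They are pairwise different because there is no oriented cycle. If $g^r$ fixed a point for some $r\neq0$, the infinitely many points $g^{rl}p$ would all have the same distance from it. This is impossible in a connected locally finite quiver. Thus $G=\langle g\rangle$ is infinite cyclic and it acts freely on the points. By (C3) the category $B'=B/G$ is locally representation-finite, and by (\ref{cover}) it has a loop at the image $z$ of $p$.

Fix $i\geq0$. Let $A'$ be a finite full subcategory of $B'$ containing all points that occur in the tops of the terms of degree at most $i+2$ in the minimal projective resolution of $S_z$. These terms restrict to the beginning of a minimal projective resolution over $A'$. So $\Ext^j(S_z,S_z)$ has the same dimension over $A'$ and over $B'$ for $j\leq i+1$. In particular the representation-finite algebra $A'$ has a loop in $z$. By theorem \ref{local} there is a $j\in\{i,i+1\}$ with $\Ext^j_{B'}(S_z,S_z)\neq0$.

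Applying (\ref{cover}) to $B\to B'$ we find an $l$ with $\Ext^j_B(S_p,S_{g^lp})\neq0$. Applying it to $F$ we get $\Ext^j_\Lambda(S_x,S_{\sigma^lx})\neq0$. These two simples correspond to summands of $\bar S$. Hence $\Ext^j_A(S,S)\neq0$, and theorem \ref{finite} is proved.

\subsection{Concluding remarks}

Five points were needed only in lemma \ref{arrows}. If at most two arrows end in $x$, or at most two start there, theorem \ref{local} holds as soon as the full subcategories containing $x$ and at most two other points are mild.

Proposition \ref{trace} also sharpens the theorem of Liu and Morin. For a loop $\rho$ in a special biserial algebra there is at most one arrow $\gamma$ with $\rho\gamma\neq0$. If $\rho^2=0$, lemma \ref{retract} applies. Otherwise $\rho J=0$, and we can take $J_0=J$ and $J_1=0$. In both cases $\Ext^i(S,S)$ is non-zero for every $i$.

We have not treated representation-finite artin algebras that are not defined over a perfect field. Nor does our argument cover all tame algebras, because there the crown of figure 3.1 is no longer forbidden.

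\end{document}
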